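\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Critical branching random walks]{Strictness of the one-half bound for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lalley and Sellke found that the limit set of transient branching Brownian motion in the hyperbolic plane has at most half the dimension of the boundary, with equality at the critical branching rate. The same bound holds for branching random walks on hyperbolic groups, and on trees the cases of equality were found by Hueter and Lalley. We prove that, for symmetric finitely supported walks, equality never holds on a cocompact lattice or a convex cocompact group in real hyperbolic space of any dimension. The proof counts the poles of the Green function at the spectral radius, twisted by the complex characters of a cyclic subgroup. We also prove strict inequality for every word metric on every hyperbolic group that is not virtually free.
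\end{abstract}
\maketitle

\section{Introduction}

A branching random walk on a non-amenable group can grow exponentially and still vacate every finite set. The population then accumulates on a random subset of the boundary. This paper concerns the largest dimension that this subset can have.

Let $\G$ be a non-elementary hyperbolic group acting properly, cocompactly and isometrically on a proper geodesic space $X$. Fix $o\in X$, and write $d(x,y)=d_X(xo,yo)$ and $|x|=d(e,x)$ for $x,y\in\G$. Let $\delta$ be the exponential growth rate of the balls for $d$. We give $\partial X$ a visual metric $d_a(\xi,\eta)\asymp a^{-(\xi|\eta)}$, where $(\cdot|\cdot)$ is the Gromov product at $o$. By \cite{Co},
\begin{equation}\label{growth}
\#\{x:|x|\le b\}\asymp e^{\delta b},\qquad \dim\partial X=\delta/\log a,
\end{equation}
where $\dim$ is Hausdorff dimension. We have two examples in mind. In the first, $\G$ is a convex cocompact group of isometries of real hyperbolic space $\Hy^n$, $X$ is the convex hull of its limit set, $a=e$, and $d_a$ is the spherical metric. In the second, $X$ is a Cayley graph.

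Throughout, $\mu$ is a symmetric probability measure on $\G$ whose support is finite and generates $\G$. Let $1/R$ be its spectral radius. Start with one particle at $e$. Particles independently produce a random number of children, with mean $\lambda$, and each child takes an independent $\mu$-step from the position of its parent. Let $\Lambda\subseteq\partial X$ be the set of accumulation points of the visited sites. The process is transient exactly when $\lambda\le R$, see \cite{GM}. For $\lambda>R$ we have $\Lambda=\partial X$ on survival.

For branching Brownian motion in $\Hy^2$, Lalley and Sellke \cite{LS} showed that $\dim\Lambda$ increases to exactly $1/2$ at the critical rate and then jumps to $1$. In $\Hy^n$ the critical value is $(n-1)/2$, see \cite{KPS}. The corresponding inequality for walks,
\begin{equation}\label{half}
\dim\Lambda\le\tfrac12\dim\partial X,\qquad \lambda\le R,
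\end{equation}
is due to Hueter and Lalley \cite{HL} for trees, to Candellero, Gilch and M\"uller \cite{CGM} for free products, and to Sidoravicius, Wang and Xiang \cite{SWX} for Cayley graphs of hyperbolic groups. See \cite{DWY} for relatively hyperbolic groups. For nearest neighbour walks on a regular tree, Hueter and Lalley showed moreover that equality holds at $\lambda=R$ precisely when the walk is isotropic. This leads to the following problem, which to our knowledge has remained open.

\begin{problem}\label{prob}
Can equality hold in \eqref{half} when $X$ is not tree-like? In particular, can a walk on a cocompact lattice in $\Hy^n$ reach the Brownian value $(n-1)/2$?
\end{problem}

We show that in both of our examples the answer is no.

\begin{theorem}\label{main-kleinian}
Let $n\ge2$, and let $\G$ be a non-elementary convex cocompact group of isometries of $\Hy^n$. For every $\mu$ there is $\e>0$ such that, for all $\lambda\le R$, almost surely
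\[
\dim\Lambda\le \frac{\delta}{2}-\e .
\]
In particular, $\dim\Lambda<(n-1)/2$ for every cocompact lattice.
\end{theorem}

\begin{theorem}\label{main-word}
Let $X$ be any Cayley graph of a hyperbolic group that is not virtually free. For every $\mu$ there is $\e>0$ such that, for all $\lambda\le R$, almost surely $\dim\Lambda\le\frac12\dim\partial X-\e$.
\end{theorem}

Both results follow at once from two theorems about the Green function at the spectral radius,
\[
G(x,y)=\sum_{k\ge0}R^k\mu^{*k}(x^{-1}y).
\]
Let $\omega$ be the abscissa of convergence of the series $\sum_x G(e,x)e^{-u|x|}$ in the variable $u$.

\begin{theorem}\label{reduction}
For any $X$ as above and $\lambda\le R$, almost surely $\dim\Lambda\le\omega/\log a$. Moreover $\omega\le\delta/2$, and if $\omega=\delta/2$, then
\begin{equation}\label{H}
G(x,y)\asymp e^{-s\,d(x,y)}\quad\text{for all }x,y\in\G,\qquad s=\delta/2.
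\end{equation}
\end{theorem}

\begin{theorem}\label{never}
\begin{enumerate}
\item[(i)] The estimate \eqref{H} fails for every non-elementary convex cocompact group of isometries of $\Hy^n$.
\item[(ii)] If \eqref{H} holds for a word metric, then $\G$ is virtually free.
\end{enumerate}
\end{theorem}

\begin{remark}
Most of the work goes into Theorem \ref{never}(i). We fix a loxodromic element $\g$ and study the series $\sum_N G(x,\g^Ny)z^N$. If \eqref{H} holds, its boundary values can be computed exactly. For a lattice they have $\gg\tau^{n-1}$ poles in $1\le|z|\le e^{\tau}$, counted with the rank of the residue. On the other hand, a walk with bounded steps can produce only $\tau^{n-2+o(1)}$ such poles.
\end{remark}

\begin{remark}
The closest earlier work concerns the ordinary Green function, where $R$ is replaced by $1$. The question corresponding to Theorem \ref{never}(i) is then the singularity conjecture for hitting measures. It was proved for Fuchsian groups by B\'enard \cite{Be}, who used rational dependence on characters, and by Kosenko and Tiozzo \cite{KT}, who compared the Na\"im and Liouville currents by Fourier analysis. Bogachev \cite{Bo} extended the second method to cocompact Kleinian groups and to certain lattices in higher dimension. Like these authors, we play an exact conformal formula against the finiteness of the support. Their results give no information at $R$, where long paths are no longer exponentially rare. We overcome this in Proposition \ref{barrier}, which refines the random barriers of Gou\"ezel \cite{Go} to give an essentially optimal rate.

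Theorem \ref{reduction} is assembled from known tools: the covering argument follows the approach of \cite{SWX}, and the rigidity statement comes from \cite{CT}. Theorem \ref{never}(ii) carries over to $R$ an idea of Gou\"ezel, Math\'eus and Maucourant \cite{GMM}.
\end{remark}

\begin{remark}
Our proof gives no explicit value of $\e$, and the gap $\delta/2-\omega$ has no lower bound independent of $\mu$. Indeed, let $\mu$ be uniform on $\{|x|\le L\}$. The rapid decay property \cite{dlH} gives $1/R\ll L^Ae^{-\delta L/2}$ for some $A$. Since $\sum_xG(e,x)e^{-u|x|}\ge\sum_k(Re^{-uL})^k$ for $u\ge0$, we get $\omega\ge\delta/2-O(L^{-1}\log L)$.
\end{remark}

\begin{remark}
Section \ref{green} collects facts about $G$ and proves Theorem \ref{reduction}. In Section \ref{series} we compute the generating series on the boundary and locate its poles. Section \ref{tube} bounds the weight of paths that stay far from a geodesic. In Section \ref{twisted} we use this bound to count poles from above, which proves Theorem \ref{never}(i). Word metrics are treated in Section \ref{word}.
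\end{remark}

\section{The Green function at the spectral radius}\label{green}

Implied constants may depend on $\G$, $X$, $o$ and $\mu$. Put $P(x,y)=R\mu(x^{-1}y)$. The \emph{weight} of a path $x_0,\dots,x_k$ is $\prod_i P(x_{i-1},x_i)$, so $G(x,y)$ is the total weight of the paths from $x$ to $y$.

\subsection{Ancona inequalities}
Since $\G$ is non-amenable, $G$ is finite. We need the following results of Gou\"ezel \cite[Section 2]{Go}. In them, geodesics, spheres and balls refer to a fixed word metric.
\begin{enumerate}
\item[(G1)] If $y$ lies on a geodesic from $x$ to $x'$, then $G(x,x')\asymp G(x,y)G(y,x')$.
\item[(G2)] The sum of $G(e,x)^2$ over a sphere about $e$ is bounded independently of the radius.
\item[(G3)] There is $c>0$ such that the following holds for large $b$. If $y$ lies on a geodesic from $x$ to $x'$, at distance at least $b$ from both, then the paths from $x$ to $x'$ that avoid the ball of radius $b$ about $y$ have total weight at most $2^{-\exp(cb)}$.
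\item[(G4)] The ratio $G(x,y)G(x',y')/(G(x,y')G(x',y))$ tends to $1$ uniformly as the distance between the geodesics $[x,x']$ and $[y,y']$ tends to infinity.
\end{enumerate}
By (G4) the Na\"im kernel
\[
\Theta(x,y)=\frac{G(x,y)}{G(x,e)G(e,y)}
\]
extends to a positive continuous function on $(\G\cup\partial X)^2$ minus the diagonal of $\partial X$. In particular $\lim_{y\to\eta}G(x,y)/G(e,y)$ exists and is continuous in $\eta\in\partial X$.

\subsection{The exponent $\omega$}

\begin{prop}\label{manhattan}
We have $\omega\le\delta/2$, and equality implies \eqref{H}.
\end{prop}

\begin{proof}
Let $d_G(x,y)=-\log(G(x,y)/G(e,e))$. Splitting paths at their first visit to $y$ shows that the paths from $x$ to $x'$ that visit $y$ have total weight $G(x,y)G(y,x')/G(e,e)$. It follows that $d_G$ is a left invariant metric. Taking $x=x'=e$, we also see that $G(e,y)^2/G(e,e)$ is bounded by a tail of the series for $G(e,e)$, so $G(e,y)\to0$ as $y\to\infty$. By (G1) the decay is exponential. Hence $d_G$ is quasi-isometric to a word metric. By (G1) it is also additive along word geodesics up to a bounded error, so tree approximation shows that it is hyperbolic. The same two properties hold for $d$, which becomes a metric if we add $1$ off the diagonal.

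Let $\theta(b)$ be the abscissa of convergence in $u$ of $\sum_x e^{-b\,d_G(e,x)-u|x|}$. This function is convex, with $\theta(0)=\delta$ and $\theta(1)=\omega$. By (G2), $\theta(2)\le0$. Therefore $\omega\le\delta/2$.

If $\omega=\delta/2$, then $\theta$ is affine on $[0,2]$ and $\theta(2)=0$, so $d_G$ has growth rate $2$. Cantrell and Tanaka \cite{CT} proved the following for any two left invariant hyperbolic metrics on $\G$ that are quasi-isometric to a word metric. If their Manhattan curve, which is the graph of $\theta$, is a straight line between the coordinate axes, then one metric is within bounded distance of a multiple of the other. Comparing growth rates, we conclude that $d_G-(\delta/2)d$ is bounded.
\end{proof}

\subsection{Covering the limit set}

\begin{prop}\label{cover}
For $\lambda\le R$, almost surely $\dim\Lambda\le\omega/\log a$.
\end{prop}

\begin{proof}
For each $y\in\G$ choose $y^\infty\in\partial X$ with $(y|y^\infty)\ge|y|-O(1)$. If $\zeta_1\ne\zeta_2$ are fixed boundary points, one of $y\zeta_1$, $y\zeta_2$ will do. Fix $0<\e<1/4$. By the Morse lemma there is a vertex $v(y)$ on a word geodesic $[e,y]$ such that $|v(y)|$ and $(y|v(y))$ both equal $(1-\e)|y|+O(1)$.

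Consider the particles at $y$ whose ancestral line avoids the word ball of radius $\sqrt{|y|}$ about $v(y)$. By (G3) and \eqref{growth}, their expected number is summable over $y$. So, almost surely, for every visited $y$ with $|y|$ large there is a visited $y'$ with $d(y',v(y))\ll\sqrt{|y|}$. For large $|y|$ this gives
\begin{equation}\label{descent}
|y|/2\le|y'|\le(1-\e/2)|y|,\qquad d_a(y^\infty,y'^\infty)\le a^{-(1-2\e)|y|}.
\end{equation}

We claim that every $\xi\in\Lambda$ satisfies
\begin{equation}\label{shadow}
d_a(\xi,y^\infty)\le a^{-(1-3\e)|y|}
\end{equation}
for infinitely many visited $y$. If not, there is $b$ such that \eqref{descent} holds and \eqref{shadow} fails for all visited $y$ with $|y|\ge b$. For such $y$,
\[
d_a(\xi,y'^\infty)\le(1+a^{-\e|y|})\,d_a(\xi,y^\infty).
\]
Iterate $y\mapsto y'$ until the length lies in $[b,2b)$. The lengths decrease geometrically, so the product of the factors is bounded. At the last step \eqref{shadow} still fails. Hence $d_a(\xi,y^\infty)$ is bounded below over all visited $y$ with $|y|\ge b$, which contradicts $\xi\in\Lambda$.

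The site $y$ is visited with probability at most $G(e,y)$. So the sum over visited $y$ of the $\alpha$th powers of the radii in \eqref{shadow} has finite expectation whenever $\alpha(1-3\e)\log a>\omega$. For such $\alpha>0$ we get $\dim\Lambda\le\alpha$. Now let $\e\to0$.
\end{proof}

Propositions \ref{manhattan} and \ref{cover} prove Theorem \ref{reduction}.

\section{The generating series $F(\xi,\eta;z)$}\label{series}

In this section and the next two, $\G$ is convex cocompact in $\Hy^n$, and \emph{we assume \eqref{H}}, aiming at a contradiction. We replace $\Hy^n$ by the smallest totally geodesic subspace containing $X$. The action may then have a finite kernel, which does not matter. Thus $\partial X$ lies in no proper subsphere. Put
\[
m=n-1\ge1,\qquad \kappa=\max(\delta-1,0),
\]
and note that $\delta\le m$.

Fix a loxodromic $\g\in\G$, on which implied constants may now depend. Choose upper half-space coordinates, with boundary $\R^m\cup\{\infty\}$, in which
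\[
\g\xi=e^{\ell}U\xi,\qquad \ell>0,\quad U\in O(m).
\]
Moving $o$ does not affect \eqref{H}, so we take $o=(0,1)$, on the axis of $\g$. We write $\hgt(x)$ for the last coordinate of $xo$, and $\norm{\cdot}$ for the Euclidean norm.

\subsection{Boundary values of the Green function}

\begin{lem}\label{zariski}
In any upper half-space coordinates, no non-zero polynomial vanishes on $\partial X\cap\R^m$.
\end{lem}

\begin{proof}
Otherwise take a real one of least degree. Its gradient is non-zero at some point of $\partial X$. Attracting fixed points are dense in $\partial X$, so the gradient is non-zero at the attracting fixed point of some loxodromic $g\in\G$. Near this point $\partial X$ lies in a smooth hypersurface. Change coordinates so that $g$ is a linear contraction. Along a sequence of powers $g^N$ the rotational part tends to the identity. For $\xi\in\partial X\setminus\{0,\infty\}$, the points $g^N\xi$ then approach $0$ from the direction of $\xi$. So $\xi$ lies in the tangent hyperplane at $0$, and $\partial X$ lies in a proper subsphere. This is a contradiction.
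\end{proof}

We call points $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k\in\partial X\setminus\{0,\infty\}$ \emph{admissible} if $\xi_i\ne\g^N\eta_j$ for all $i$, $j$ and all $N\in\Z$. The next lemma turns \eqref{H} into an exact formula.

\begin{lem}\label{exact}
Given admissible points, there are constants $A_i,B_j>0$ and sequences $x_{i,p}\to\xi_i$, $y_{j,p}\to\eta_j$ in $\G$ such that, for all $i$, $j$, $N$,
\[
\lim_{p\to\infty}\frac{G(x_{i,p},\g^Ny_{j,p})}{\hgt(x_{i,p})^s\hgt(y_{j,p})^s}
=A_iB_j\,\frac{e^{sN\ell}}{\norm{\xi_i-\g^N\eta_j}^{2s}}.
\]
\end{lem}

\begin{proof}
The function $\psi(x,y)=\log G(x,y)+s\,d(x,y)$ is bounded and $\G$-invariant. The limit
\[
c(x,\eta)=\lim_{y\to\eta}\big(\psi(x,y)-\psi(e,y)\big)
\]
exists, is bounded, and is continuous in $\eta$. It satisfies $c(xx',\eta)=c(x,\eta)+c(x',x^{-1}\eta)$.

We apply the classical argument of Gottschalk and Hedlund. Let $x^{-1}$ act on $\partial X\times\R$ by $(\eta,b)\mapsto(x^{-1}\eta,b+c(x,\eta))$. Orbits are relatively compact, so there is a compact minimal set. It projects onto $\partial X$, because $\G$ acts minimally there. If it had two points in one fibre, it would be invariant under a non-zero vertical translation, which is impossible. So it is the graph of a continuous function $u$, and
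\[
c(x,\eta)=u(x^{-1}\eta)-u(\eta).
\]

Choose $x_{i,p}\to\xi_i$ such that $x_{i,p}^{-1}$ converges to some $\zeta_i\in\partial X$. Then $x_{i,p}^{-1}\eta\to\zeta_i$ for every boundary point $\eta\ne\xi_i$. Choose $y_{j,q}\to\eta_j$ such that $\psi(e,y_{j,q})$ converges to some $b_j$. Then
\[
\lim_{q\to\infty}\psi(x_{i,p},\g^Ny_{j,q})=b_j-u(\eta_j)+u(x_{i,p}^{-1}\g^N\eta_j).
\]
As $p\to\infty$ this tends to $\log(A_iB_j)$, where $A_i=e^{u(\zeta_i)}$ and $B_j=e^{b_j-u(\eta_j)}$. After passing to a subsequence in $q$, we may take $q=p$ for all $i$, $j$, $N$ at once.

Finally, $e^{-d(x,y)}/(\hgt(x)\hgt(y))\to\norm{\xi-\eta}^{-2}$ when $x$ and $y$ tend to distinct points $\xi,\eta\in\R^m$, and $\hgt(\g^Ny)=e^{N\ell}\hgt(y)$. The lemma follows.
\end{proof}

\subsection{The poles}
For an admissible pair $\xi,\eta$ we define
\[
F(\xi,\eta;z)=\sum_{N\in\Z}\frac{e^{sN\ell}}{\norm{\xi-\g^N\eta}^{2s}}\,z^N,\qquad e^{-s\ell}<|z|<e^{s\ell}.
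\]

\begin{prop}\label{poles}
The function $F(\xi,\eta;z)$ continues meromorphically to $|z|>e^{-s\ell}$. There is a multiset $\mathcal Z$ of complex numbers of modulus greater than $1$ with the following properties.
\begin{enumerate}
\item[(i)] For $J\ge1$, the number of its elements with $|z|\le e^{(s+J)\ell}$ is $\gg J^{\kappa+1}$.
\item[(ii)] If $z_0$ has multiplicity $k$ in $\mathcal Z$, then there are admissible points for which $\det(F(\xi_i,\eta_j;z))_{i,j\le k}$ has a pole of order $k$ at $z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u,v\in\R^m$ with $\norm u\norm v<1$, write
\[
(1-2u\cdot v+\norm u^2\norm v^2)^{-s}=\sum_{j\ge0}C_j(u,v),
\]
where $C_j$ is a polynomial, homogeneous of degree $j$ in each of $u$ and $v$. If $m=1$, then $C_j$ is a positive multiple of $(uv)^j$. If $m\ge2$, put $\nu=(m-2)/2$. The connection formula for Gegenbauer polynomials \cite[18.18.16]{DLMF}, read as a limit when $\nu=0$, gives
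\[
C_j(u,v)=\sum_{0\le i\le j/2}\frac{(s)_{j-i}\,(s-\nu)_i}{(\nu+1)_{j-i}\,i!}\,\norm u^{2i}\norm v^{2i}Z_{j-2i}(u,v).
\]
Here $(\cdot)_i$ is the rising factorial, and $Z_l$ is the reproducing kernel of the homogeneous harmonic polynomials of degree $l$, for the normalized measure on the unit sphere. The coefficient with $i=0$ is always positive. All the coefficients are positive if $s>\nu$, that is, if $\delta>m-2$.

In each space of harmonic polynomials choose an orthonormal basis of eigenvectors of $U$. Discarding the terms with coefficient zero, we get for every $m\ge1$
\[
C_j(u,v)=\sum_{\deg Y_\alpha=j}c_\alpha Y_\alpha(u)\overline{Y_\alpha(v)},\qquad Y_\alpha\circ U=\chi_\alpha Y_\alpha,
\]
where the $Y_\alpha$ are linearly independent homogeneous polynomials, $c_\alpha\neq0$ and $|\chi_\alpha|=1$. Let $\mathcal Z$ consist of the numbers
\[
z_\alpha=\chi_\alpha e^{(s+\deg Y_\alpha)\ell}.
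\]
If $\delta>m-2$, there are $\gg J^m$ indices with $\deg Y_\alpha\le J$, and $\kappa+1\le m$. If $\delta\le m-2$, the harmonic polynomials alone give $\gg J^{m-1}$ indices, and $\kappa+1\le m-1$. This proves (i).

Put $\eta^*=\eta/\norm\eta^2$. Then $\norm{\xi-\eta}^2=\norm\eta^2(1-2\xi\cdot\eta^*+\norm\xi^2\norm{\eta^*}^2)$ and $(\g^N\eta)^*=e^{-N\ell}U^N\eta^*$. So, for every integer $J\ge0$, as $N\to+\infty$,
\[
\frac{e^{sN\ell}}{\norm{\xi-\g^N\eta}^{2s}}
=\norm\eta^{-2s}\sum_{\deg Y_\alpha\le J}c_\alpha Y_\alpha(\xi)\overline{Y_\alpha(\eta^*)}\,z_\alpha^{-N}+O_{\xi,\eta,J}\big(e^{-(s+J+1)N\ell}\big).
\]
Summing over $N\ge0$ gives the continuation, since the terms with $N<0$ converge for $|z|>e^{-s\ell}$. The polar part at $z_0$ is
\[
\frac{\norm\eta^{-2s}}{1-z/z_0}\sum_{z_\alpha=z_0}c_\alpha Y_\alpha(\xi)\overline{Y_\alpha(\eta^*)}.
\]

Suppose this sum has $k$ terms. Apply Lemma \ref{zariski} in our coordinates and in the inverted ones. We find points of $\partial X\setminus\{0,\infty\}$ for which the $k\times k$ matrices $(Y_\alpha(\xi_i))$ and $(Y_\alpha(\eta_j^*))$ are invertible. Since $\partial X$ is perfect, we can move the $\xi_i$ slightly to avoid the countably many points $\g^N\eta_j$. The points are then admissible and the matrix of residues is invertible. This proves (ii).
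\end{proof}

\section{Paths that avoid a tube}\label{tube}

\subsection{Cylindrical coordinates}
For $x\in\G$ let $\rho(x)$ be the distance from $xo$ to the axis of $\g$, and put
\[
t(x)=\log\norm{xo},\qquad h(x)=e^{-s\rho(x)},\qquad \Delta(x,y)=|t(x)-t(y)|.
\]
Then $\rho(\g x)=\rho(x)$, $t(\g x)=t(x)+\ell$ and $\cosh\rho(x)=e^{t(x)}/\hgt(x)$. The distance formula in the upper half-space gives
\begin{equation}\label{cosine}
\sinh^2\frac{d(x,y)}2\ge\cosh\rho(x)\cosh\rho(y)\,\sinh^2\frac{\Delta(x,y)}2 .
\end{equation}
Since $\mu$ has finite support, there is therefore $C_0\ge1$ such that
\begin{equation}\label{step}
P(x,y)>0\quad\Longrightarrow\quad |\rho(x)-\rho(y)|\le C_0,\quad \Delta(x,y)\le C_0e^{-\max(\rho(x),\rho(y))}.
\end{equation}
From \eqref{H}, \eqref{cosine} and $d(x,y)\ge\rho(x)-\rho(y)$ we get
\begin{gather}
G(x,y)\ll e^{-s\Delta(x,y)},\qquad G(x,y)\ll h(x)/h(y),\label{crude}\\
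G(x,y)\ll h(x)h(y)e^{-s\Delta(x,y)}\quad\text{if }\Delta(x,y)\ge1/2.\label{far}
\end{gather}
When $t(x)$ is bounded we have $|x|=\rho(x)+O(1)$. So, by \eqref{growth},
\begin{equation}\label{slab}
\#\{x:\rho(x)\le b,\ 0\le t(x)<\ell\}\ll e^{\delta b}.
\end{equation}

\begin{lem}\label{schur}
There is $C_1\ge1$ such that, for all $v\in\G$ and $r\ge1$,
\[
\sum_{\substack{\rho(x)>r\\ \Delta(x,v)\le1}}G(v,x)\,e^{-\rho(x)}h(x)\le C_1re^{-r}h(v).
\]
\end{lem}

\begin{proof}
Consider the elements $x$ with $b\le|x|<b+1$ and $j\le(x|v)<j+1$. They lie within $b-j+O(1)$ of the point of $[o,vo]$ at distance $j$ from $o$. This point belongs to $X$, so there are $\ll e^{\delta(b-j)}$ of them. Each satisfies $|x|+d(x,v)\ge|v|+2(b-j)-2$. Since $2s=\delta$, summing over $0\le j\le b+1$ gives
\[
\sum_{b\le|x|<b+1}G(v,x)e^{-s|x|}\ll(1+b)e^{-s|v|}.
\]
After translating by a power of $\g$, we may assume that $0\le t(v)<\ell$. Then $|v|=\rho(v)+O(1)$, and $|x|=\rho(x)+O(1)$ for all $x$ in the statement. Multiply by $e^{-b}$ and sum over $b\ge r-O(1)$.
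\end{proof}

\subsection{Random barriers}
From now on $r$ is a large parameter, and
\[
\Omega=\{x\in\G:\rho(x)>r\},\qquad \tau=\frac{e^{r-1}}{C_0C_1r}.
\]
We assume that $\tau\ge4$ and $C_0e^{-r}\le1/2$. Let $G_\Omega(x,y)$ be the total weight of the paths from $x$ to $y$ with all their vertices in $\Omega$.

\begin{prop}\label{barrier}
For $x,y\in\Omega$ we have, with constants independent of $r$,
\begin{align}
G_\Omega(x,y)&\ll\frac{h(x)}{h(y)}\,e^{-\tau\Delta(x,y)},\label{bar1}\\
G_\Omega(x,y)&\ll h(x)h(y)\,e^{-\tau(\Delta(x,y)-1)}\quad\text{if }\Delta(x,y)\ge1.\label{bar2}
\end{align}
\end{prop}

\begin{proof}
We treat $t(y)\ge t(x)$. In the other case replace $t$ by $-t$. Let $M$ be an integer with $0\le M\le\tau\Delta(x,y)$. For $1\le i\le M$ choose $\theta_i$ uniformly and independently in
\[
\big(t(x)+(i-1)/\tau,\ t(x)+i/\tau\big].
\]
On a path from $x$ to $y$ in $\Omega$, let $x_i$ be the first vertex with $t(x_i)\ge\theta_i$. These vertices occur in order, possibly with repetitions. None of them is the initial vertex, so \eqref{step} gives
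\[
t(x_i)-C_0e^{-\rho(x_i)}\le\theta_i\le t(x_i).
\]
A given $x_i\in\Omega$ satisfies these inequalities with probability at most $C_0\tau e^{-\rho(x_i)}$. The probability is zero unless
\begin{equation}\label{window}
(i-1)/\tau\le t(x_i)-t(x)\le i/\tau+1/2.
\end{equation}
Cut each path at $x_1,\dots,x_M$ and take expectations. With $x_0=x$ we obtain
\[
G_\Omega(x,y)\le\sum_{x_1,\dots,x_M}\ \prod_{i=1}^M\Big(C_0\tau\,G(x_{i-1},x_i)e^{-\rho(x_i)}\Big)\,G(x_M,y),
\]
where the $x_i\in\Omega$ satisfy \eqref{window}. In particular $\Delta(x_{i-1},x_i)\le1$.

Suppose that $G(x_M,y)\le Kh(x_M)$ for every $x_M$ that occurs. We sum over $x_M,\dots,x_1$ in turn using Lemma \ref{schur}. Each sum contributes the factor $C_0\tau\cdot C_1re^{-r}=e^{-1}$, so
\[
G_\Omega(x,y)\le Ke^{-M}h(x).
\]
For \eqref{bar1} take $M=\lfloor\tau\Delta(x,y)\rfloor$, with $K\ll1/h(y)$ by \eqref{crude}. For \eqref{bar2} take $M=\lfloor\tau(\Delta(x,y)-1)\rfloor$. Then $\Delta(x_M,y)\ge1/2$, and \eqref{far} allows $K\ll h(y)$.
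\end{proof}

\section{Analytic properties of the twisted Green function}\label{twisted}

\subsection{Reduction to a finite matrix}
Let $W=\G\setminus\Omega$ and $W_0=\{v\in W:0\le t(v)<\ell\}$. Then $W_0$ represents the orbits of $\langle\g\rangle$ on $W$, and $w=\#W_0\ll e^{\delta r}$ by \eqref{slab}. For $x\in\Omega$ and $v,v'\in W$ put
\begin{gather*}
E(x,v)=E'(v,x)=\sum_{x'\in\Omega}G_\Omega(x,x')P(x',v),\\
Q(v,v')=P(v,v')+\sum_{x\in\Omega}P(v,x)E(x,v').
\end{gather*}
Thus $E$ is the first entrance kernel of $W$, and $Q$ is its first return kernel. Write $G_W$ for the restriction of $G$ to $W\times W$. Decomposing paths at their visits to $W$ gives
\begin{equation}\label{decomp}
G_W=I+QG_W,\qquad G=G_\Omega+EG_WE'\quad\text{on }\Omega\times\Omega.
\end{equation}

By \eqref{step}, a vertex $x'\in\Omega$ adjacent to $W$ has $h(x')\asymp e^{-sr}$, and a step between $\Omega$ and $W$ changes $\tau t$ by at most $1$. So \eqref{bar1} gives, uniformly in $r$,
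\begin{equation}\label{EQ}
E(x,v)\ll e^{sr}h(x)e^{-\tau\Delta(x,v)},\qquad Q(v,v')-P(v,v')\ll e^{-\tau\Delta(v,v')}.
\end{equation}

For a kernel with $K(\g x,\g y)=K(x,y)$ we define its twist by the character $\g^N\mapsto z^N$ to be
\[
\widehat K(x,y;z)=\sum_{N\in\Z}K(x,\g^Ny)z^N.
\]
Twisting turns composition over $W$ into matrix multiplication over $W_0$. By \eqref{bar1} and \eqref{EQ}, the twists of $G_\Omega$, $E$, $E'$ and $Q$ are holomorphic in the annulus
\[
\mathcal A=\{z:e^{-\tau\ell}<|z|<e^{\tau\ell}\}.
\]
We regard $\widehat Q(z)$ as a $w\times w$ matrix and put
\[
D(z)=\det\big(I-\widehat Q(z)\big),\qquad z\in\mathcal A.
\]
On $|z|=1$ the series $\widehat G(x,y;z)$ converges absolutely and is $O(1)$, by \eqref{crude}. On this circle \eqref{decomp} becomes
\begin{equation}\label{twisted-decomp}
\widehat G_W=(I-\widehat Q)^{-1},\qquad \widehat G=\widehat G_\Omega+\widehat E\,(I-\widehat Q)^{-1}\widehat{E'}.
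\end{equation}

\subsection{An upper bound for the number of zeros}

\begin{prop}\label{few}
The function $D$ has $\ll r^2e^{\kappa r}$ zeros, counted with multiplicity, in $\big|\log|z|\big|\le\tau\ell/4$. The constant is independent of $r$.
\end{prop}

\begin{proof}
Write $z=e^{\ell\zeta}$ with $|\Re\zeta|\le\tau/2$. Conjugating $\widehat Q$ by the diagonal matrix with entries $e^{\zeta t(v)}$ leaves $D$ unchanged and replaces the $(v,v')$ entry by
\[
\sum_NQ(v,\g^Nv')\,e^{\zeta(t(\g^Nv')-t(v))}.
\]
By \eqref{step} and \eqref{EQ}, the absolute values in row $v$ now add up to at most
\[
\sum_{v'\in W}Q(v,v')e^{\tau\Delta(v,v')/2}\le R\exp\big(C_0\tau e^{-\rho(v)}\big)+O(w).
\]
A determinant is bounded by the product of the $\ell^1$-norms of its rows. Also, \eqref{slab} gives $\sum_{v\in W_0}e^{-\rho(v)}\ll re^{\kappa r}$. Since $e^r\ll r\tau$, we find
\begin{equation}\label{upper}
\log|D(z)|\le\sum_{v\in W_0}\big(C_0\tau e^{-\rho(v)}+O(r)\big)\le C\tau r^2e^{\kappa r}
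\end{equation}
for a constant $C$. On the unit circle, $1/D$ is the determinant of a $w\times w$ matrix with entries $O(1)$, by \eqref{twisted-decomp}. So there, after enlarging $C$,
\begin{equation}\label{lower}
-\log|D(z)|\le w\log w+O(w)\le C\tau r^2e^{\kappa r}.
\end{equation}

Let $\mathcal M(\sigma)$ be the mean of $\log|D|$ on $|z|=e^\sigma$, and let $T=\tau\ell/2$. Jensen's formula for an annulus states that
\[
\sum_{D(z)=0}\max\big(T-\big|\log|z|\big|,0\big)=\mathcal M(T)+\mathcal M(-T)-2\mathcal M(0).
\]
By \eqref{upper} and \eqref{lower}, the right-hand side is at most $4C\tau r^2e^{\kappa r}$. Each zero that we are counting contributes at least $T/2$ to the left-hand side.
\end{proof}

\subsection{Zeros forced by the boundary}

\begin{prop}\label{many}
If $z_0\in\mathcal A$ has multiplicity $k$ in $\mathcal Z$, then $D$ vanishes to order at least $k$ at $z_0$.
\end{prop}

\begin{proof}
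In this proof $r$ is fixed. Take the admissible points of Proposition \ref{poles}(ii) and the sequences of Lemma \ref{exact}. Along these sequences $t$ is bounded and $\rho\to\infty$. So for large $p$ their terms lie in $\Omega$, and $h\asymp\hgt^s$ on them. Define the matrices
\begin{align*}
F_p(z)&=\left(\frac{\widehat G(x_{i,p},y_{j,p};z)}{\hgt(x_{i,p})^s\hgt(y_{j,p})^s}\right)_{i,j},&
H_p(z)&=\left(\frac{\widehat G_\Omega(x_{i,p},y_{j,p};z)}{\hgt(x_{i,p})^s\hgt(y_{j,p})^s}\right)_{i,j},\\
E_p(z)&=\left(\frac{\widehat E(x_{i,p},v;z)}{\hgt(x_{i,p})^s}\right)_{i,v},&
E_p'(z)&=\left(\frac{\widehat{E'}(v,y_{j,p};z)}{\hgt(y_{j,p})^s}\right)_{v,j},
\end{align*}
where $i,j\le k$ and $v\in W_0$.

The matrices $E_p$, $E'_p$ and $H_p$ are holomorphic in $\mathcal A$, and they are bounded on compact subsets uniformly in $p$. For $E_p$ and $E_p'$ this follows from \eqref{EQ}. For $H_p$, the bound \eqref{bar2} controls all $N$ outside a finite set independent of $p$. The remaining terms are bounded by Lemma \ref{exact}, because $G_\Omega\le G$.

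By \eqref{twisted-decomp} and the Schur complement formula, on $|z|=1$ we have
\[
D(z)\det F_p(z)=\det\begin{pmatrix}I-\widehat Q(z)&-E'_p(z)\\ E_p(z)&H_p(z)\end{pmatrix}.
\]
By Montel's theorem, a subsequence of the right-hand side converges to a holomorphic function on $\mathcal A$. On $|z|=1$, Lemma \ref{exact} and dominated convergence, justified by \eqref{far}, give
\[
F_p(z)\to\big(A_iB_jF(\xi_i,\eta_j;z)\big)_{i,j}.
\]
Hence $D(z)\det(F(\xi_i,\eta_j;z))$ agrees on the unit circle with a function holomorphic in $\mathcal A$. By the identity theorem it has no pole at $z_0$. The second factor has a pole of order $k$ there, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{never}(i)]
Apply Proposition \ref{poles}(i) with $J=\tau/4-s$. By Proposition \ref{many}, the function $D$ has $\gg\tau^{\kappa+1}$ zeros in $1<|z|\le e^{\tau\ell/4}$. Since $\tau\asymp e^r/r$, Proposition \ref{few} now gives
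\[
(e^r/r)^{\kappa+1}\ll r^2e^{\kappa r}.
\]
This is false for large $r$, so \eqref{H} cannot hold.
\end{proof}

By Theorem \ref{reduction} we conclude that $\omega<\delta/2$. This proves Theorem \ref{main-kleinian}, with $\e=\delta/2-\omega$.

\section{Results for word metrics}\label{word}

Now let $X$ be a Cayley graph. As in \cite{GMM}, the obstruction is that word lengths are discrete while the boundary kernel is continuous. We use Otal's device \cite{Ot} of recovering cross ratios from translation lengths.

\begin{proof}[Proof of Theorem \ref{never}(ii)]
Assume \eqref{H}, so that $\Theta(x,y)\asymp e^{2s(x|y)}$. For $g\in\G$ and $\eta\in\partial X$ put
\begin{equation}\label{sigma}
\sigma(g,\eta)=\lim_{y\to\eta}\log\frac{G(e,y)}{G(e,gy)}=-\log G(e,g)-\log\Theta(g^{-1},\eta).
\end{equation}
Then $\sigma(fg,\eta)=\sigma(f,g\eta)+\sigma(g,\eta)$. If $g$ has infinite order, with attracting and repelling fixed points $g^+$ and $g^-$, it follows that
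\[
\sigma(g,g^+)=\lim_{N\to\infty}\frac{\sigma(g^N,g^+)}N=s\lim_{N\to\infty}\frac{|g^N|}{N}.
\]
Stable word lengths in a hyperbolic group are rational with a common denominator \cite[III.$\Gamma$.3.17]{BH}. So all these numbers lie in $c\Z$, for some $c>0$.

Let $f$ and $g$ have infinite order and four distinct fixed points. For large $N$ the element $f^Ng^N$ has infinite order, and its attracting fixed point $\zeta_N$ satisfies $\zeta_N\to f^+$ and $g^N\zeta_N\to g^+$. By the cocycle relation and \eqref{sigma},
\[
\sigma(f^Ng^N,\zeta_N)-\sigma(f^N,f^+)-\sigma(g^N,g^+)\longrightarrow
\log\frac{\Theta(f^-,f^+)\,\Theta(g^-,g^+)}{\Theta(f^-,g^+)\,\Theta(g^-,f^+)}.
\]
The limit therefore lies in $c\Z$. The pairs $(g^-,g^+)$ are dense in $\partial X\times\partial X$, so by continuity the same holds for any four distinct boundary points.

Fix $\xi\ne\xi'$ in $\partial X$. We have shown that $\eta\mapsto\Theta(\xi',\eta)/\Theta(\xi,\eta)$ takes only countably many values on $\partial X\setminus\{\xi,\xi'\}$. It extends to a continuous map $\partial X\to[0,\infty]$, equal to $0$ at $\xi$ and to $\infty$ at $\xi'$. Hence $\xi$ and $\xi'$ lie in different connected components. Thus $\partial X$ is totally disconnected, and a hyperbolic group with this property is virtually free \cite[Chapter 7]{GH}.
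\end{proof}

Together with Theorem \ref{reduction} and \eqref{growth}, this proves Theorem \ref{main-word}.

\end{document}
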